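\documentclass{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\m}{{\mathfrak m}}
\newcommand{\n}{{\mathfrak n}}
\newcommand{\p}{{\mathfrak p}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cO}{{\mathcal O}}
\DeclareMathOperator{\core}{core}
\DeclareMathOperator{\type}{type}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\soc}{soc}

\begin{document}

\title{The core of balanced ideals}
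\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An ideal $I$ of a local ring is balanced if $J:I$ is the same for all
minimal reductions $J$ of $I$. A. Corso, C. Polini and B. Ulrich proved
that $\core(I)=(J:I)I$ for balanced ideals with good residual properties
in a Cohen--Macaulay ring. We prove this formula for every balanced ideal
of every Noetherian local ring with infinite residue field. We also
replace their binomial bound on the number of minimal reductions needed
to cut out the core by the optimal one, which is linear in the number of
generators of $I$. For the strongly Cohen--Macaulay ideals in their
setting we find this number exactly.
\end{abstract}

\maketitle

\section{Introduction}

Let $(R,\m,k)$ be a Noetherian local ring with infinite residue field and
let $I$ be a proper $R$-ideal. A subideal $J$ is a {\it reduction} of $I$
if $I^{r+1}=JI^r$ for some $r\geq 0$. The reductions that are minimal for
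inclusion are those generated by $\ell$ elements, where the {\it analytic
spread} $\ell$ is the dimension of the special fiber ring
$\bigoplus_{j} I^j/\m I^j$ \cite{NR}. The least $r$ that occurs for a
minimal reduction is the {\it reduction number} of $I$. Following D. Rees
and J. Sally \cite{RS}, one calls the intersection of all minimal
reductions the {\it core} of $I$. This definition raises two questions.
Can the core be computed from a single minimal reduction? And what is the
least number $\gamma(I)$ of minimal reductions whose intersection is the
core?

C. Huneke and I. Swanson \cite{HS} answered the first question for
integrally closed ideals of two-dimensional regular local rings. A. Corso,
C. Polini and B. Ulrich \cite[2.6]{CPU2} then treated both questions for
ideals that are {\it balanced}, meaning that $J:I$ does not depend on the
minimal reduction $J$ (see \cite{U2}). They assume that $R$ is
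Cohen--Macaulay, that $I$ satisfies $G_\ell$, and that $I$ is universally
weakly $(\ell-1)$-residually $S_2$. Under these assumptions they show that
$I$ is balanced if and only if
\begin{equation}\label{formula}
\core(I)=(J:I)I
\end{equation}
for every minimal reduction $J$, and they bound $\gamma(I)$ by means of
the local types of $R/(J:I)$. Let $g$ be the height and $n$ the minimal
number of generators of $I$. If in addition $R$ is Gorenstein and the
first $\ell-g$ powers of $I$ have sufficient depth, they obtain
\begin{equation}\label{oldbound}
\gamma(I)\leq \ell\binom{n-g}{\ell-g+1}+1 .
\end{equation}

Most later work has aimed at ideals that are not balanced. E. Hyry and
K. Smith \cite{HyS}, Huneke and N.V. Trung \cite{HT}, Polini and Ulrich
\cite{PU}, and L. Fouli, Polini and Ulrich \cite{FPU} proved formulas of
the shape $\core(I)=J^{r+1}:I^r$. These theorems still require a
Cohen--Macaulay ring and an ideal that is equimultiple or has good
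residual properties. Outside this framework, H.-J. Wang \cite{W} studied
ideals of analytic spread one, and Fouli and S. Morey \cite{FM}
established \eqref{formula} for edge ideals of even cycles, which need not
be weakly $(\ell-1)$-residually $S_2$. We know of no earlier improvement
of \eqref{oldbound}.

In Section~2 we remove all three assumptions. Theorem~\ref{main} says that
an {\it arbitrary} ideal of an {\it arbitrary} Noetherian local ring with
infinite residue field is balanced if and only if \eqref{formula} holds
for every minimal reduction, and that in this case
\[
\gamma(I)\leq \ell(n-\ell)+1 .
\]
The bound by local types holds in the same generality. As in \cite{RS} and
\cite{CPU1} we work with generic linear combinations of the generators of
$I$. The new step is to differentiate with respect to their coefficients,
which can be regarded as an infinitesimal version of the arguments in
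\cite[3.8]{HS} and \cite[2.2]{CPU2}. It yields $\core(I)\subset (J:I)J$
for every ideal $I$ and a general minimal reduction $J$
(Proposition~\ref{derivative}), with no use of residual intersections.

In Section~3 we return to the setting of \eqref{oldbound} and prove, for
$g\geq1$, that
\begin{equation}\label{newbound}
\gamma(I)\leq \left\lceil \frac{\ell\,(\nu-g)}{\ell-g+1}\right\rceil+1 ,
\end{equation}
where $\nu\leq n$ is the largest number of generators of $I$ at an
associated prime of $J:I$ (Theorem~\ref{exact}). Equality holds whenever
$I$ is strongly Cohen--Macaulay (Corollary~\ref{scm}), in particular for
perfect ideals of height two and perfect Gorenstein ideals of height
three. For instance, if $g=2$, $\ell=5$ and $\nu=n=12$, then
\eqref{oldbound} gives $1051$, whereas the true value for such an ideal
is $14$.

Section~4 shows that these results cannot be improved. The bound
\eqref{newbound} is attained with $\nu=n$ in a regular local ring for all
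$2\leq g\leq\ell<n$. The remaining equivalences of \cite[2.6]{CPU2} fail
for arbitrary ideals, already in Cohen--Macaulay rings.

\section{Balanced ideals}

Throughout the paper $(R,\m,k)$ is a Noetherian local ring with infinite
residue field, and $I$ is a proper ideal of analytic spread $\ell$,
minimally generated by $f_1,\ldots,f_n$. We write $\mu(M)$ for the minimal
number of generators of a module $M$ and $k(\p)$ for the residue field of
a prime $\p$. Notice that $k(\p)$ is infinite.

A statement holds for {\it general} $\alpha\in R^N$ if it holds whenever
the image of $\alpha$ lies in a suitable dense open subset of $k^N$. Given
a polynomial ring $T=R[z]$ in $N$ variables and $\alpha\in R^N$, we set
$R_\alpha=T/(z-\alpha)\simeq R$ and $\n_\alpha=(\m,z-\alpha)$.

\begin{Lemma}\label{special}
Let $M$ be a finite $T$-module, let $\Phi$ be a map of finite $T$-modules,
let $\p$ be a prime of $R$, and let $h\in T\setminus\p T$. For general
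$\alpha$ one has:
\begin{itemize}
\item[(a)] $\Tor_1^T(M,R_\alpha)=0$; hence $z-\alpha$ is a regular
sequence on $M_{\n_\alpha}$ if this module is not zero;
\item[(b)] $\Ker(\Phi\otimes R_\alpha)=\Ker(\Phi)\otimes R_\alpha$;
\item[(c)] $h(\alpha)\notin\p$.
\end{itemize}
\end{Lemma}

\begin{proof}
The module $G=\bigoplus_i \m^iM/\m^{i+1}M$ is finite over the finitely
generated $k[z]$-algebra ${\rm gr}_\m(R)[z]$. By generic freeness it
becomes free over $k[z]$ after inverting one nonzero polynomial. If this
polynomial does not vanish at the image of $\alpha$, then the Koszul
homology $H_1(z-\alpha;G)$ is zero. By induction
$H_1(z-\alpha;M/\m^iM)=0$ for every $i$. Thus the Koszul cycles
$Z_1\subset M^N$ and boundaries $B_1\subset M^N$ satisfy
$Z_1\subset B_1+\m^iM^N$ for every $i$. Krull's Intersection Theorem shows
that $Z_1/B_1$ vanishes at $\n_\alpha$. Being a module over the local ring
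$R_\alpha$, it is zero. This proves (a). For (b) apply (a) to the image
and the cokernel of $\Phi$. For (c) apply (b) to multiplication by $h$ on
$T/\p T$.
\end{proof}

Now let $z=(z_{ij})$ be an $\ell\times n$ matrix of variables. Put
$A_i=\sum_j z_{ij}f_j$ and $\cA=(A_1,\ldots,A_\ell)\subset T=R[z]$. For
general $\alpha$ the elements $a_i=A_i(\alpha)$ generate a minimal
reduction $J_\alpha$ of $I$, which we call a {\it general minimal
reduction}. Several general minimal reductions are defined in the same
way, using several matrices at once. For a fixed prime $\p$,
Lemma~\ref{special}(c), applied to a suitable minor, shows that
\begin{equation}\label{localgens}
\mu((I/J_\alpha)_\p)=\max\{\mu(I_\p)-\ell,\,0\}
\quad\text{for general }\alpha .
\end{equation}

The next result makes no assumption on $I$.

\begin{Proposition}\label{derivative}
Let $\alpha$ be general, and write $J=J_\alpha$, $K=J:I$ and
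$\n=\n_\alpha$. Then:
\begin{itemize}
\item[(a)] $z-\alpha$ is a regular sequence on $(T/\cA)_\n$, and
$\core(I)\subset\cA_\n$;
\item[(b)] $J/KJ$ is a free $R/K$-module with basis $a_1,\ldots,a_\ell$;
\item[(c)] $\core(I)\subset KJ$.
\end{itemize}
\end{Proposition}

\begin{proof}
Write $C=\core(I)$. The first part of (a) is Lemma~\ref{special}(a). Since
$C\subset J$, the surjection $T/\cA\to T/(\cA+CT)$ becomes an isomorphism
after tensoring with $R_\alpha$. By Lemma~\ref{special}(b) and Nakayama's
Lemma its kernel vanishes at $\n$. Hence $C\subset\cA_\n$.

Let $u\in C$ and let $u=\sum c_ia_i$ be any expression with $c_i\in R$. By
Lemma~\ref{special}(b), applied to $(A_1,\ldots,A_\ell)\colon T^\ell\to T$,
every relation on $a_1,\ldots,a_\ell$ lifts to a relation on
$A_1,\ldots,A_\ell$. Together with (a) this allows us to write
\[
u=\sum_{p=1}^{\ell} \tilde c_pA_p
\qquad\text{with }\tilde c_p\in T_\n\text{ and }\tilde c_p(\alpha)=c_p .
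\]
The element $u$ does not involve the variables. Applying
$\partial/\partial z_{ij}$ therefore gives
\[
0=\tilde c_i f_j+\sum_{p=1}^\ell
\frac{\partial \tilde c_p}{\partial z_{ij}}\,A_p .
\]
Evaluating at $\alpha$ we find $c_if_j\in J$ for all $i$ and $j$. Thus
$c_i\in K$ for all $i$. This proves (c), and the case $u=0$ proves (b).
\end{proof}

If $I$ is balanced and $K=J:I$, then $KI$ lies in every minimal reduction.
For general $J$, Proposition~\ref{derivative} then gives
\begin{equation}\label{sandwich}
KI\subset\core(I)\subset KJ\subset KI .
\end{equation}
To control $\gamma(I)$ we need two more lemmas. The first one lets several
reductions move together and keeps track of the directions in which they
approach each other.

\begin{Lemma}\label{collide}
Assume that $I$ is balanced, and let $\alpha$, $J$ and $K$ be as in
Proposition~\ref{derivative}. Let $(b_{ij})$ be an $\ell\times t$ matrix
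with entries in $I$ such that the map
\[
(R/K)^\ell\longrightarrow (I/J)^t,\qquad
(c_i)_i\longmapsto \Big(\sum_{i} c_ib_{ij}\Big)_j ,
\]
is injective. Then $\core(I)$ is the intersection of $t+1$ general minimal
reductions.
\end{Lemma}

\begin{proof}
By \eqref{sandwich}, $C=\core(I)$ equals $KJ$. Let $S=R[z^0,\ldots,z^t]$,
where each $z^j$ is an $\ell\times n$ matrix of variables, and let
$\cA_j\subset S$ be the ideal obtained from $\cA$ by substituting $z^j$
for $z$. Consider the natural map
\[
\Phi\colon S/CS\longrightarrow Y=\bigoplus_{j=0}^t S/(\cA_j+CS).
\]
Let $\varepsilon$ be another variable and let $S'$ be the localization of
$S[\varepsilon]$ at the maximal ideal
$(\m,\varepsilon,z^0-\alpha,\ldots,z^t-\alpha)$. We will show that
$\Phi'=\Phi\otimes S'$ is injective. Then $\Ker(\Phi)$ is annihilated by
an element of $S\setminus\m S$. By Lemma~\ref{special}(b) and (c) a
general specialization of $\Phi$ is injective, which is the assertion.

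By Proposition~\ref{derivative}(a), $Y'=Y\otimes S'$ equals
$\bigoplus_j S'/\cA_jS'$, and $\varepsilon$ together with the entries of
all the $z^j-\alpha$ is a regular sequence on $Y'$. Set $b_{i0}=0$ and
choose matrices $\beta^j$ over $R$ with $\sum_p\beta^j_{ip}f_p=b_{ij}$.
Let $y$ be the sequence of the entries of all the matrices
$z^j-\alpha-\varepsilon\beta^j$. Then $\varepsilon,y$ is a regular
sequence on $Y'$, and so is $y,\varepsilon$. Modulo $y$ the map $\Phi'$
becomes
\[
B/CB\longrightarrow\bigoplus_{j=0}^t B/\cJ_j ,
\]
where $B=R[\varepsilon]_{(\m,\varepsilon)}$ and
$\cJ_j=(a_i+\varepsilon b_{ij}\mid 1\leq i\leq\ell)B$. Put
$D=\bigcap_j\cJ_j$. Then $CB\subset D$, and $\varepsilon$ is a
nonzerodivisor on $B/D$.

Let $u\in D$ and write $u\equiv u_0+u_1\varepsilon$ modulo
$\varepsilon^2$, with $u_0,u_1\in R$. Since $\cJ_0=JB$, both $u_0$ and
$u_1$ lie in $J$. Say $u_0=\sum c_ia_i$. For each $j$ there are
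$c_i',c_i''\in R$ with
\[
u\equiv\sum_i(c_i'+c_i''\varepsilon)(a_i+\varepsilon b_{ij})
\pmod{\varepsilon^2}.
\]
Comparing constant terms and using Proposition~\ref{derivative}(b), we get
$c_i'\equiv c_i$ modulo $K$. Comparing the coefficients of $\varepsilon$
we then get $\sum_i c_ib_{ij}\in J$. As this holds for all $j$, the
hypothesis gives $c_i\in K$. Hence $u_0\in KJ=C$, and
$u-u_0\in D\cap\varepsilon B=\varepsilon D$. By Nakayama's Lemma $D=CB$.

So $\Phi'$ is injective modulo $y$. Since $y$ is a regular sequence on the
target, Nakayama's Lemma, applied to one element of $y$ at a time, shows
that $\Phi'$ is injective.
\end{proof}

The second lemma supplies suitable matrices. It is the surjectivity part
of a statement conjectured by I. Coskun, J. Huizenga and G. Smith
\cite[1.4]{CHS}, who proved it when $q-1$ divides $t-\ell$. For us it is
only a tool, and we include a proof that works in every characteristic.
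The construction is modeled on the use of direct images of line bundles by
D. Eisenbud and F.-O. Schreyer \cite{ES}.

\begin{Lemma}\label{linear}
Let $P$ be a polynomial ring in $q\geq1$ variables over an infinite field,
and let $e,\ell,t$ be integers with $1\leq e\leq\ell$ and
$et\geq\ell(q+e-1)$. Then a general $\ell\times t$ matrix of linear forms
induces a surjection $P_{e-1}^{\,t}\to P_e^{\,\ell}$.
\end{Lemma}

\begin{proof}
Surjectivity means that some maximal minor is not zero. So it is enough to
find one such matrix over the algebraic closure of the field. The case
$q=1$ is clear. Otherwise set $\rho=q-1$ and $s=t-\ell$. Then
$es\geq\ell\rho$, and hence $s\geq\rho$. We first construct a smooth
projective curve $X$, a globally generated vector bundle $E$ of rank
$\rho$ and a line bundle $L$ on $X$ such that
\begin{equation}\label{bundles}
h^1(L)=\ell,\qquad h^1(L\otimes(\det E)^{-1})=t,\qquad
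H^1(E^{\otimes e}\otimes L)=0 .
\end{equation}
If $s=\rho$ then $e=\ell$, and we take $X={\mathbb P}^1$,
$E=\cO(1)^{\oplus\rho}$ and $L=\cO(-\ell-1)$.

Suppose $s>\rho$. Let $X'$ be an elliptic curve, ordinary if the
characteristic is positive, and let $\pi\colon X'\to X$ be its quotient by
a group of $\rho$ points. Let $M$ be a line bundle of degree $s$ on $X'$.
Then $E=\pi_*M$ has rank $\rho$ and degree $\chi(M)=s$. For every
$x\in X$ we have $H^1(E(-x))=H^1(M\otimes\pi^*\cO(-x))=0$ because
$s>\rho$. Thus $E$ is globally generated. Every $L$ of degree $-\ell$
satisfies the first two conditions in \eqref{bundles}. As $\pi$ is
\'etale and Galois, $\pi^*E$ is a direct sum of translates of $M$. By the
projection formula, $H^1(E^{\otimes e}\otimes L)$ is therefore a finite
direct sum of spaces $H^1(X',M_w\otimes\pi^*L)$, where the $M_w$ are line
bundles of degree $es$ that do not depend on $L$. The bundle
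$M_w\otimes\pi^*L$ has degree $es-\ell\rho\geq0$, so its first cohomology
vanishes unless it is trivial. Since $\pi^*$ has finite kernel on
${\rm Pic}(X)$, all but finitely many $L$ of degree $-\ell$ satisfy
\eqref{bundles}.

Because $X$ is a curve, $q=\rho+1$ general sections generate $E$. The
kernel of the resulting surjection $P_1\otimes\cO_X\to E$ is
$(\det E)^{-1}$. Take the $e$-th symmetric power, tensor with $L$, and
apply the right exact functor $H^1$. This gives an exact sequence
\[
P_{e-1}\otimes H^1(L\otimes(\det E)^{-1})\longrightarrow
P_e\otimes H^1(L)\longrightarrow H^1(\Sym^e(E)\otimes L)
\longrightarrow 0,
\]
whose first map is given by an $\ell\times t$ matrix of linear forms. The
third term is a quotient of $H^1(E^{\otimes e}\otimes L)=0$.
\end{proof}

If $n=\ell$ then $I$ is its only reduction and $\gamma(I)=1$. If $I$ is
balanced and $n>\ell$, we write $K$ for the common value of $J:I$ and
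define
\[
\nu=\max_{\p\in\Ass(R/K)}\mu(I_\p),\qquad
\tau=\max_{\p\in\Ass(R/K)}\dim_{k(\p)}\soc((R/K)_\p).
\]
By \eqref{localgens} we have $\mu(I_\p)>\ell$ for each of these primes, so
that $\ell<\nu\leq n$.

\begin{Theorem}\label{main}
Let $R$ be a Noetherian local ring with infinite residue field and let $I$
be a proper $R$-ideal of analytic spread $\ell$. The following are
equivalent:
\begin{itemize}
\item[(a)] $(J:I)I\subset\core(I)$ for every minimal reduction $J$;
\item[(b)] $\core(I)=(J:I)I$ for every minimal reduction $J$, and
$\core(I)=(J:I)J$ for a general minimal reduction $J$;
\item[(c)] $I$ is balanced.
\end{itemize}
Assume that these conditions hold and that $\mu(I)>\ell$.
\begin{itemize}
\item[(1)] One has $\gamma(I)\leq\ell\cdot\min\{\tau,\,\nu-\ell\}+1$.
\item[(2)] Let $1\leq e\leq\ell$. If $JI^{e-1}:I^e=J:I$ for a general
minimal reduction $J$, then
\[
\gamma(I)\leq\left\lceil\frac{\ell\,(\nu-\ell+e-1)}{e}\right\rceil+1 .
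\]
\end{itemize}
In both cases the stated number of general minimal reductions intersect in
$\core(I)$.
\end{Theorem}

\begin{proof}
If $\ell=0$ then the zero ideal is the only minimal reduction and all
assertions are clear. So let $\ell\geq1$. Condition (a) gives
$J:I\subset H:I$ for any two minimal reductions $J$ and $H$, hence it
implies (c). By \eqref{sandwich}, (c) implies (b), and (b) implies (a)
trivially.

Now fix a general $J$. In each of the two cases we construct a matrix as
in Lemma~\ref{collide}.

We start with (2). Let $t=\lceil\ell(\nu-\ell+e-1)/e\rceil$ and let
$(b_{ij})$ be an $\ell\times t$ matrix of general linear combinations of
$f_1,\ldots,f_n$. Put $N=I^e/JI^{e-1}$ and consider
\[
\psi\colon (I^{e-1})^t\longrightarrow N^\ell,\qquad
(h_j)_j\longmapsto\Big(\sum_j b_{ij}h_j\Big)_i .
\]
Let $\p\in\Ass(R/K)$ and let $P$ be the symmetric algebra of
$(I/J)\otimes k(\p)$. By \eqref{localgens} this is a polynomial ring in
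$q$ variables with $1\leq q\leq\nu-\ell$. By Lemmas~\ref{linear} and
\ref{special}(c), the image of $(b_{ij})$ induces a surjection
$P_{e-1}^{\,t}\to P_e^{\,\ell}$. Since $P_e$ maps onto $N\otimes k(\p)$,
Nakayama's Lemma shows that $\psi_\p$ is surjective. There are only
finitely many such $\p$, so one matrix serves for all of them.

Suppose that $\sum_i c_ib_{ij}\in J$ for all $j$. Then the map
$(c_1,\ldots,c_\ell)\colon N^\ell\to N$ vanishes on the image of $\psi$.
Hence each $c_i$ annihilates $N_\p$. By hypothesis this means
$c_i\in K_\p$. As this holds for every $\p\in\Ass(R/K)$, we get
$c_i\in K$. So Lemma~\ref{collide} applies, and (2) follows.

The hypothesis of (2) always holds for $e=1$, which gives the bound
$\ell(\nu-\ell)+1$ in (1). For the other bound we choose
$b_1,\ldots,b_\tau\in I$ inductively. Given $b_1,\ldots,b_j$ and
$\p\in\Ass(R/K)$, let $\Sigma_\p$ be the space of all
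$c\in\soc((R/K)_\p)$ with $cb_1=\cdots=cb_j=0$ in $(I/J)_\p$. If
$\Sigma_\p\neq0$, then the elements $b\in I$ with $\Sigma_\p b=0$ in
$(I/J)_\p$ form a proper submodule of $I$, because $K=J:I$. As $k$ is
infinite, there is an element $b_{j+1}\in I$ outside these finitely many
submodules. It lowers the dimension of every nonzero $\Sigma_\p$. After
$\tau$ steps the map $R/K\to(I/J)^\tau$ defined by $b_1,\ldots,b_\tau$ is
injective on all these socles. Its kernel has no associated prime and is
thus zero. Now apply Lemma~\ref{collide} to the direct sum of $\ell$
copies of this map.
\end{proof}

Given generators $a_1,\ldots,a_\ell$ of an ideal $J$, we write $\fa_i$ for
the ideal generated by the $a_j$ with $j\neq i$.

\begin{Remark}\label{everyJ}
Let $I$ be balanced and let $J=(a_1,\ldots,a_\ell)$ be any minimal
reduction. If each $a_i$ is a nonzerodivisor on $I/\fa_i$, then
$\core(I)=(J:I)J$.
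\end{Remark}

\begin{proof}
Write $K=J:I$. For general $b\in I$ all the ideals $(\fa_i,b)$ are minimal
reductions of $I$, and such elements generate $I$. It therefore suffices
to show $Kb\subset KJ$. Let $c\in K$ and write $cb=\sum c_ja_j$. Fix $i$.
For $f\in I$ there is $c'\in R$ with $cf\equiv c'a_i$ modulo $\fa_i$. Then
$a_i(c_if-c'b)\equiv cbf-cfb=0$ modulo $\fa_i$, and so
$c_if-c'b\in\fa_i$. Thus $c_i\in(\fa_i,b):I=K$.
\end{proof}

Under the assumptions of \cite[2.6]{CPU2} every minimal reduction
$J\neq I$ has such generators, by \cite[1.6(a)]{U1} and
\cite[2.1(b),(d),(f)]{CPU1}. Hence Theorem~\ref{main},
Remark~\ref{everyJ} and \cite[2.1]{CPU2} together recover all of
\cite[2.6(1)]{CPU2}.

\section{The number of minimal reductions}

We first recall what we need about residual intersections. The ideal $I$
satisfies $G_\ell$ if $\mu(I_\p)\leq\dim R_\p$ for every $\p\in V(I)$ with
$\dim R_\p<\ell$. It is {\it strongly Cohen--Macaulay} if its nonzero
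Koszul homology modules are Cohen--Macaulay. The latter holds for all
ideals in the linkage class of a complete intersection \cite[1.11]{H}. For
integers $1\leq g\leq\ell$ we consider the following condition on a local
ring $R$ and an ideal $I$:
\begin{itemize}
\item[$(*)$] $R$ is Gorenstein of dimension $\ell$, the ideal $I$ has
height $g$ and satisfies $G_\ell$, and $\depth R/I^j\geq\ell-g-j+1$ for
$1\leq j\leq\ell-g$.
\end{itemize}
In this section $e$ stands for $\ell-g+1$.

Assume $(*)$, and let $J\subset I$ be an ideal generated by $\ell$
elements such that $K=J:I$ is $\m$-primary. We will use these results of
Ulrich \cite[1.6, 1.7, 2.7, 2.9]{U1}, which are also collected in
\cite[1.1, 3.1, 3.3]{EU}:
\begin{itemize}
\item[(i)] $I^e/JI^{e-1}$ is a canonical module of $R/K$.
\item[(ii)] For general generators $a_1,\ldots,a_\ell$ of $J$ and every
$i$, the ring $\overline R=R/(\fa_i:I)$ is Cohen--Macaulay of dimension
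one, $a_i$ is a nonzerodivisor on it, $I^{e-1}\overline R$ is a canonical
module of $\overline R$, and $(\fa_i:I)\cap I^j=\fa_iI^{j-1}$ for
$1\leq j\leq e$.
\end{itemize}

The lower bound for $\gamma(I)$ will come from comparing socles. The
{\it type} of a module of finite length is the dimension of its socle. In
the next lemma the type of $I/J$ could also be obtained from the duality
theorem \cite[2.2]{EU}; the essential point is the type of $I/KJ$.

\begin{Lemma}\label{types}
In the above setting write $n=\mu(I)$ and $q=\mu(I/J)$, and assume that
$\mu(I^e)=\binom{n+e-1}{e}$. Then $\type(R/K)=\binom{q+e-1}{e}$. If
$q=n-\ell$, then moreover
\[
\type(I/J)=\binom{q+e-2}{e-1},\qquad
\type(I/KJ)=\ell\cdot\type(R/K)+\type(I/J).
\]
\end{Lemma}

\begin{proof}
By assumption the special fiber ring of $I$ agrees with $\Sym(I/\m I)$ in
degree $e$, and hence in all lower degrees. Therefore
$(I^e/JI^{e-1})\otimes k=\Sym^e((I/J)\otimes k)$, and (i) gives the type
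of $R/K$.

Suppose $q=n-\ell$. Choose generators as in (ii), fix $i$, and let a bar
denote images in $\overline R$. Write $a=\overline{a_i}$ and
$\omega=\overline I^{\,e-1}$. Since $\overline I=I/\fa_i$, we have
$\overline K=(a):_{\overline R}\overline I$ and
\[
\overline R/\overline K=R/K,\qquad \overline I/(a)=I/J,\qquad
\overline I/a\overline K=I/(KJ+\fa_i).
\]
Let $P=\Sym(\overline I\otimes k)$. This is a polynomial ring in
$q+1\geq2$ variables, and we may take the class of $a$ as one of them. By
(ii), $\overline I^{\,j}\otimes k=P_j$ for $0\leq j\leq e$.

We now form colons in the total ring of fractions of $\overline R$. If
$U\subset U'$ are fractional ideals containing nonzerodivisors, then
$(\omega:U)/(\omega:U')$ is the Matlis dual of $U'/U$, so its minimal
number of generators is the type of $U'/U$. From
$\overline K=a(\overline R:\overline I)=\omega:a^{-1}\overline I^{\,e}$ we
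obtain $\omega:a\overline K=a^{-2}\overline I^{\,e}$. Setting
$W=a(\omega:\overline I)\subset\omega$, we conclude that
\[
\type(\overline I/(a))=\mu(\overline I^{\,e-1}/W),\qquad
\type(\overline I/a\overline K)=\mu(\overline I^{\,e}/aW).
\]

We claim that the image of $W$ in $P_{e-1}$ is $aP_{e-2}$, where
$P_{-1}=0$. It contains $aP_{e-2}$ because
$a\overline I^{\,e-2}\subset W$ when $e\geq2$. Conversely,
$\overline IW\subset a\omega$, so every form $w$ in the image satisfies
$P_1w\subset aP_{e-1}$. As $P$ has a variable other than $a$, the form $w$
is divisible by $a$. This proves the claim. It follows that
\begin{align*}
\type(I/J)&=\dim_k (P/aP)_{e-1}=\binom{q+e-2}{e-1},\\
\type(I/(KJ+\fa_i))&=\dim_k(P/a^2P)_e=\type(R/K)+\type(I/J).
\end{align*}

The first term of the exact sequence
\[
0\longrightarrow J/(KJ+\fa_i)\longrightarrow I/(KJ+\fa_i)
\longrightarrow I/J\longrightarrow0
\]
is $(a)/a\overline K\simeq R/K$. By the last equality the sequence remains
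exact on socles. In other words, the connecting map
$\soc(I/J)\to\Ext^1_R(k,J/(KJ+\fa_i))$ is zero, and this holds for every
$i$. The natural map
\[
J/KJ\longrightarrow\bigoplus_{i=1}^\ell J/(KJ+\fa_i)\simeq(R/K)^\ell
\]
sends the generators $a_1,\ldots,a_\ell$ to a basis, so it is an
isomorphism. By naturality the connecting map
$\soc(I/J)\to\Ext^1_R(k,J/KJ)$ is zero as well. Hence
$\type(I/KJ)=\type(J/KJ)+\type(I/J)$, as asserted.
\end{proof}

\begin{Theorem}\label{exact}
Let $R$ be a Noetherian local ring with infinite residue field. Let $I$ be
a balanced ideal of height $g\geq1$ and analytic spread $\ell<\mu(I)$, and
write $K=J:I$ for a minimal reduction $J$. Assume that $R_\p$ and $I_\p$
satisfy $(*)$ for every $\p\in\Ass(R/K)$. Then
\[
\gamma(I)\leq\left\lceil\frac{\ell\,(\nu-g)}{\ell-g+1}\right\rceil+1 ,
\]
and this many general minimal reductions intersect in $\core(I)$. Equality
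holds if
\[
\mu(I_\p^{\ell-g+1})=\binom{\nu+\ell-g}{\ell-g+1}
\quad\text{for some }\p\in\Ass(R/K).
\]
\end{Theorem}

\begin{proof}
All associated primes of $K$ have height $\ell$, so they are minimal over
$K$. Thus (i) and Lemma~\ref{types} are available at each of them, for
every minimal reduction $J$. A canonical module of an Artinian ring is
faithful. Hence (i) shows that the inclusion $K\subset JI^{e-1}:I^e$ is an
equality at every associated prime of $K$, and therefore an equality.
Since $e\leq\ell$ and $\nu-\ell+e-1=\nu-g$, the upper bound follows from
Theorem~\ref{main}(2).

Let $\p$ be as in the last assertion. Necessarily $\mu(I_\p)=\nu$. Put
$q=\nu-\ell$ and let $J$ be general. By \eqref{localgens},
$\mu((I/J)_\p)=q$. By the first part of Lemma~\ref{types}, the type of
$(R/K)_\p$ determines $\mu((I/H)_\p)$ for every minimal reduction $H$.
Hence $\mu((I/H)_\p)=q$ for all $H$, and the second part of the lemma
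applies to all of them.

Write $\core(I)=H_1\cap\cdots\cap H_\gamma$ with $\gamma=\gamma(I)$
minimal reductions. By Theorem~\ref{main}, $\core(I)=KJ$. So $(I/KJ)_\p$
embeds into $\bigoplus_j(I/H_j)_\p$, and Lemma~\ref{types} gives
\[
\ell\binom{q+e-1}{e}+\binom{q+e-2}{e-1}\leq\gamma\binom{q+e-2}{e-1}.
\]
Thus $\gamma\geq\ell(q+e-1)/e+1=\ell(\nu-g)/e+1$.
\end{proof}

\begin{Remark}
The assumptions of \cite[2.6(2)]{CPU2} imply $(*)$ at every associated
prime of $K$ when $g\geq1$, as is shown in the proof given there. Since
\[
\binom{n-g}{\ell-g+1}=\frac{n-g}{\ell-g+1}\binom{n-g-1}{\ell-g},
\]
Theorem~\ref{exact} improves \eqref{oldbound} by roughly the factor
$\binom{n-g-1}{\ell-g}$. In particular \eqref{oldbound} is never an
equality if $\ell>g\geq1$ and $n>\ell+1$. We do not determine the exact
value of $\gamma(I)$ when the last condition of Theorem~\ref{exact} fails.
\end{Remark}

\begin{Corollary}\label{scm}
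Let $R$ be a local Gorenstein ring with infinite residue field. Let $I$ be
a strongly Cohen--Macaulay ideal of height $g\geq1$ and analytic spread
$\ell<\mu(I)$ that satisfies $G_\ell$ and has reduction number at most
$\ell-g+1$. Then
\[
\gamma(I)=\left\lceil\frac{\ell\,(\nu-g)}{\ell-g+1}\right\rceil+1 ,
\qquad
\nu=\max\{\mu(I_\p)\mid \p\in V(I),\ \dim R_\p=\ell\}.
\]
\end{Corollary}

\begin{proof}
By \cite[2.10]{U1}, $\depth R/I^j\geq\dim R/I-j+1$ for $1\leq j\leq e$.
Hence $I$ is balanced by \cite[2.6(2)]{CPU2}, the ideal $K$ is unmixed of
height $\ell$ by \cite[2.1(b),(f)]{CPU1}, and $(*)$ holds at its
associated primes. A prime $\p$ of height $\ell$ with $\mu(I_\p)>\ell$
contains $K$ and is thus one of them. So the two descriptions of $\nu$
agree. Finally, a strongly Cohen--Macaulay ideal of height $g$ with
$G_\ell$ satisfies $\Sym^j(I)\simeq I^j$ for $j\leq\ell-g+1$; this is the
standard consequence of the acyclicity of the approximation complex
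${\mathcal M}$ in degrees at most $\ell-g$ \cite[proof of 5.1]{HSV}.
Therefore the last condition of Theorem~\ref{exact} holds.
\end{proof}

\section{Examples}

The first example shows that our bounds are optimal.

\begin{Example}\label{sharp}
Fix integers $2\leq g\leq\ell<n$ and set $d=\ell-g+2$ and $n'=n-g+2$. Let
$I_0\subset k[x_1,\ldots,x_d]_{(x)}$ be generated by the maximal minors of
a general $n'\times(n'-1)$ matrix of linear forms. This is a perfect ideal
of height two that satisfies $G_d$. As $n'>d$, it has analytic spread $d$
and reduction number $d-1$ by \cite[1.3]{MU}. Adjoin variables
$y_1,\ldots,y_{g-2}$ and let
\[
I=(I_0,y_1,\ldots,y_{g-2})\subset R=k[x,y]_{(x,y)} .
\]
Then $I$ is strongly Cohen--Macaulay of height $g$, has $n$ minimal
generators and analytic spread $\ell=\dim R$, satisfies $G_\ell$, and has
reduction number at most $\ell-g+1$. Corollary~\ref{scm} gives
\[
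\gamma(I)=\left\lceil\frac{\ell\,(n-g)}{\ell-g+1}\right\rceil+1 .
\]
For $g=\ell$ this is $\ell(n-\ell)+1$. So Theorem~\ref{main}(1) is sharp
as well, for all $2\leq\ell<n$.
\end{Example}

Under its assumptions, \cite[2.6]{CPU2} relates balancedness to three
further conditions. We show in turn that none of them can be added to
Theorem~\ref{main}. First, it is not enough to require
$(J:I)I\subset\core(I)$ for one minimal reduction (compare
\cite[4.11]{CPU1}).

\begin{Example}
Let $R=k[[u,v,w]]/(u^2+v^2,vw)$ and $I=(u,v)$. The special fiber ring is
$k[U,V]/(U^2+V^2)$, as one sees modulo $w$. Hence $(u)$ and $(v)$ are
minimal reductions, and $I^2=HI$ for every minimal reduction $H$. One has
$(v):I=I$, so that $((v):I)I\subset\core(I)$. But $(u):I=\m$, and $I$ is
not balanced.
\end{Example}

Second, for a balanced ideal the equality $\core(I)=(J:I)J$ may fail when
$J$ is not general.

\begin{Example}
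Let $V=k[[t]]$,
\[
A=V[[x,y,z]]/\big((x,y)^2+t(x,y,z)^2\big),\qquad \p=(x,y,z)A .
\]
The ring $A$ embeds into $A/tA\times A/\p^2$, so it is Cohen--Macaulay of
dimension one, and $\p/\p^2$ is $V$-free with basis $x,y,z$. Let
$M=M_0\oplus M_1$ with $M_0=V^5$ and $M_1=V^3$. We make $M$ an
$A/\p^2$-module by setting $\p M_1=0$ and letting
$\lambda_1x+\lambda_2y+\lambda_3z$, with $\lambda_i\in V$, map $M_0$ to
$M_1$ by the matrix
\[
\begin{pmatrix}
\lambda_1&0&0&t\lambda_3&0\\
\lambda_2&0&0&0&t\lambda_3\\
\lambda_3&\lambda_1&\lambda_2&0&0
\end{pmatrix}.
\]
The trivial extension $R=A\ltimes M$ is a one-dimensional local
Cohen--Macaulay ring. The ideal $I=\p R=\p\oplus M_1$ has special fiber
ring $k[x,y,z]/(x,y)^2$. Thus a minimal reduction $J$ is generated by an
element $(a,m_1)$ with $m_1\in M_1$ and
$a\equiv\lambda_1x+\lambda_2y+\lambda_3z$ modulo $\p^2$, where $\lambda_3$
is a unit. One has $a\p=\p^2$, and $J\cap M=aM$ because the annihilator of
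$a$ in $A$ lies in $\p$.

Put $N=tV\oplus tV\oplus V\subset M_1$ and
$M'=(tV\oplus V^4)\oplus M_1$. Then $\p M'=N$. The last two columns of the
matrix show that $aM$ contains $tV\oplus tV\oplus0$. It also contains
$(0,0,1)$: use the second or third column if $\lambda_1$ or $\lambda_2$ is
a unit, and the first column otherwise. Hence $N\subset aM$, while
$aM\neq M_1$ because $aM/N$ is cyclic. It follows that
$\p\oplus M'\subset J:I$.

Conversely, let $(c,m)\in J:I$. Then $c\p\subset aA$, which forces
$c\in\p$. So $\p m\subset J\cap M=aM$. If $m$ were not in $M'$ we would
have $\p m+N=M_1$, which is impossible. Thus $J:I=\p\oplus M'$ for every
$J$. So $I$ is balanced, and $\core(I)=\p^2\oplus N$ by
Theorem~\ref{main}. For $J=zR$, however, $(J:I)J=\p^2\oplus tM_1$ is
strictly smaller.
\end{Example}

Third, without assumptions on the depth of the powers of $I$, having
reduction number at most $\ell-g+1$ is neither sufficient nor necessary
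for being balanced.

\begin{Example}
The special fiber ring of $I_0=(x^3,x^2y,y^3)\subset k[[x,y]]$ is a cubic
hypersurface ring. So $I_0$ has reduction number two, and it is not
balanced by \cite[2.6(3)]{CPU2}. The minimal reductions of $xI_0$ are the
ideals $xJ_0$ with $J_0$ a minimal reduction of $I_0$, and
$xJ_0:xI_0=J_0:I_0$. Hence $xI_0$ is not balanced either, although its
reduction number is $2=\ell-g+1$.

Next let $I=(x^3,x^2y,y^3,xy^2z)\subset R=k[[x,y,z]]$ and $\p=(x,y)$. Here
$\ell=g=2$. Every minimal reduction $J$ is a $\p$-primary complete
intersection, so $J:I$ is $\p$-primary. Since $I_\p=\p^3R_\p$, we get
$J:I=\p^2$ from \cite[2.6(2) and 3.2]{CPU2}. Thus $I$ is balanced. Its
reduction number is at least $2>\ell-g+1$, because $I$ reduces to $I_0$
modulo $z$.
\end{Example}

\end{document}
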